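# Whitney constants of high order for convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the constant in the multivariate Whitney inequality grows with the order $m$ of the differences. Sendov [*Constr. Approx.* **3** (1987) 1–11] proved that on an interval the constant is bounded in $m$. For convex bodies, Brudnyi [*Math. USSR-Sb.* **11** (1970) 157–170] proved that it is finite, but its behavior for large $m$ has remained unknown. We show that Sendov's theorem fails in every dimension $d\ge2$. The largest Whitney constant of a $d$-dimensional convex body equals $m^m/(2^m m!)$ up to a factor polynomial in $m$. It therefore grows exponentially with the exact base $e/2$, which does not depend on $d$ and is attained by the Euclidean ball. We also show that the growth is exponential for every centrally symmetric body of dimension at least two.

## 1. Introduction

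Whitney's inequality bounds the error of approximation by polynomials of degree less than $m$ by the largest $m$th difference of the function. It is a basic tool of local approximation, and the size of its constant has been studied since Whitney (1957). Let $w_m(d)$ be the smallest constant that is valid on all convex bodies in $\mathbb R^d$.

In one variable the main question has been the dependence on $m$. Brudnyi (1964) obtained $w_m(1)\le Cm^{2m}$. After improvements by Ivanov and Takev (1985) and Binev (1985), Sendov (1987) proved that $w_m(1)\le6$ for all $m$. The numerical value has since been reduced; see Kryakin (1995), Gilewicz, Kryakin and Shevchuk (2002) and, for recent work, the preprint arXiv:2612.43138.

In several variables, Brudnyi (1970) showed that $w_m(d)$ is finite. Dekel and Leviatan (2004) and Dai and Prymak (2022) extended the inequality to other norms, domains and moduli, with constants that depend on $m$ in an unspecified way. The closest work to ours is Brudnyi and Kalton (2000), who estimate $w_m(d)$ for fixed $m$ and large $d$. They also observe that the constant is at most $2$, for all $m$, on unbounded convex sets satisfying a cone condition. As far as we know, it has not been decided for any $d\ge2$ whether $w_m(d)$ is bounded in $m$.

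The answer is governed by the numbers
$$
\gamma_m=\frac{m^m}{2^m\,m!}\sim\frac{(e/2)^m}{\sqrt{2\pi m}} .
$$
They are lower bounds for the Whitney constants of the disc. Table 1 shows how quickly they exceed Sendov's bound for the interval.

**Table 1.** *The lower bound $\gamma_m$ for the Whitney constant of the disc (rounded down)*

| $m$ | 10 | 20 | 30 | 40 | 50 |
|---|---|---|---|---|---|
| $\gamma_m$ | 2.69 | 41.1 | 722 | $1.34\cdot10^4$ | $2.59\cdot10^5$ |

The lower bound is elementary. Our main purpose is to prove that no function on any convex body does essentially worse:
$$
\gamma_m\le w_m(d)\le C(d)\,m^{4d+47}\gamma_m\qquad(m,d\ge2).
$$
Section 2 fixes the notation and reduces the problem to smooth functions. Section 3 treats the disc by means of an explicit remainder formula. Section 4 transfers the result to all convex bodies through inscribed ellipses. Section 5 proves exponential growth for every symmetric body. Two elementary estimates are deferred to the Appendix.

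## 2. The Whitney problem revisited

Let $K\subset\mathbb R^d$ be a convex body, that is, a compact convex set with nonempty interior, and let $B^d$ be the closed Euclidean unit ball. Throughout, $m\ge2$, and $\mathcal P_m$ is the space of real polynomials of total degree *less than* $m$. For a real function $f\in C(K)$ put
$$
E_m(f,K)=\min_{p\in\mathcal P_m}\max_K|f-p|,\qquad
\omega_m(f,K)=\max_{x,\,x+mh\in K}|\Delta_h^mf(x)|,
$$
where $\Delta_h^mf(x)=\sum_{j=0}^m(-1)^{m-j}\binom mjf(x+jh)$. The Whitney constants are
$$
w_m(K)=\sup\{E_m(f,K):\omega_m(f,K)\le1\},\qquad w_m(d)=\sup_{K\subset\mathbb R^d}w_m(K).
$$
They are affine invariants, so by John's theorem we may assume, when convenient, that
$$
B^d\subset K\subset dB^d. \tag{2.1}
$$
The letters $C$ and $c$ denote positive constants that depend only on $d$ and may change from line to line.

Lower bounds come from the classical dual problem. If a measure $\nu$ on $K$ has total variation $1$ and annihilates $\mathcal P_m$, then $E_m(f,K)\ge|\int f\,d\nu|$. We use measures carried by ellipses. For $A=(a,b)\in\mathbb R^d\times\mathbb C^d$ let
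$$
x_A(\theta)=a+be^{i\theta}+\bar be^{-i\theta},\qquad
\mathcal E=\{A:\ x_A(\theta)\in K\text{ for all }\theta\}.
$$
Degenerate ellipses are allowed, and $\mathcal E$ is compact and convex.

Let $c_j(f,A)$ be the $j$th Fourier coefficient of $f\circ x_A$. Let $\delta_m(f,K)$ be the supremum, over $A\in\mathcal E$, of the uniform distance from $f\circ x_A$ to the trigonometric polynomials of degree less than $m$. Then
$$
|c_m(f,A)|\le\delta_m(f,K)\le E_m(f,K)\qquad(A\in\mathcal E). \tag{2.2}
$$
Each $x_A$ with $A\in\mathcal E$ is the restriction to the unit circle of an affine map from $B^2$ into $K$. Composition with such a map does not increase $\omega_m$. Hence
$$
\omega_m(f,K)\le1\quad\Longrightarrow\quad\delta_m(f,K)\le w_m(B^2). \tag{2.3}
$$

The following lemma allows us to work with smooth functions.

**Lemma 2.1.** *Assume (2.1). Let $f\in C(K)$ satisfy $\omega_m(f,K)\le1$ or $\delta_m(f,K)\le1$, and put $E=E_m(f,K)$. There is a real function $g\in C_c^\infty(\mathbb R^d)$ such that*
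$$
E_m(g,K)\ge E/2-15,\qquad\delta_m(g,K)\le\delta_m(f,K),
$$
*and, for every multi-index $\alpha$,*
$$
|\partial^\alpha g|\le C_\alpha m^{2|\alpha|}E,\qquad
\omega_m(\partial^\alpha g,K)\le C_\alpha m^{2|\alpha|}\omega_m(f,K),
$$
*where $C_\alpha$ depends only on $\alpha$ and $d$.*

**Proof.** Subtract a best approximation, so that $|f|\le E$, and extend $f$ by zero. Fix a smooth probability density $\chi$ supported in $B^d$, put $\varepsilon=1/(4m^2)$, and define
$$
g(x)=\int f((1-\varepsilon)x+\varepsilon y)\chi(y)\,dy .
$$
The derivative $\partial^\alpha g$ is the same integral with $\chi$ replaced by $(1-1/\varepsilon)^{|\alpha|}\partial^\alpha\chi$. For $y\in B^d$ the affine map $x\mapsto(1-\varepsilon)x+\varepsilon y$ sends $K$ into $K$. This gives all assertions except the first.

On every segment in $K$, the function $f$ is within $6$ of a polynomial of degree less than $m$. If $\omega_m(f,K)\le1$, this is Sendov's theorem. If $\delta_m(f,K)\le1$, take $b$ real and use the even part of the trigonometric approximation.

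For $x,y\in K$, let $q$ be such a polynomial for $t\mapsto f(x+t(y-x))$ on $[0,1]$. Markov's inequality gives $|q'|\le2m^2(E+6)$, so
$$
|f(x+\varepsilon(y-x))-f(x)|\le12+2m^2\varepsilon(E+6)=E/2+15 .
$$
Thus $|g-f|\le E/2+15$ on $K$, and the first assertion follows. $\square$

## 3. Whitney constants of the disc

**Theorem 3.1.** *There is an absolute constant $C$ such that, for all $m\ge2$,*
$$
\gamma_m\le w_m(B^2)\le Cm^{35}\gamma_m .
$$

**Proof.** Let $f(x)=\operatorname{Re}(x_1+ix_2)^m$. On the unit circle, $f=\cos m\theta$ takes the values $(-1)^j$ at the points $\theta=j\pi/m$, $j=0,\dots,2m-1$. The measure with masses $(-1)^j/(2m)$ at these points annihilates $\mathcal P_m$, so $E_m(f,B^2)\ge1$. Since $\Delta_h^mf=m!\,f(h)$ and $|h|\le2/m$, we have $\omega_m(f,B^2)\le1/\gamma_m$. This proves the lower bound. The upper bound takes four steps.

(1) *A remainder formula.* We lift Lagrange interpolation at equidistant nodes to the plane through ridge functions. The general idea of such liftings is taken from Cavaretta, Micchelli and Sharma (1980).

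Let $U_1,\dots,U_{m-1}$ be the orthogonal projections onto $\mathbb R^2$ of independent uniform points on the unit sphere of $\mathbb R^3$. For every unit vector $u$, the variable $u\cdot U_i$ is uniform on $[-1,1]$. Let $\mu$ be the distribution of $(U_1+\dots+U_{m-1})/m$. It is supported in the disc of radius $1-1/m$, and
$$
\hat\mu(\zeta)=\int e^{-i\zeta\cdot y}d\mu(y)=S(\zeta/m)^{m-1},\qquad
S(\zeta)=\frac{\sin\sqrt{\zeta\cdot\zeta}}{\sqrt{\zeta\cdot\zeta}}\qquad(\zeta\in\mathbb C^2).
$$
Here and below, the dot denotes the bilinear product and $|\zeta|$ the Hermitian norm. Put
$$
t_j=\frac{2j-m-1}{m}\quad(j=1,\dots,m),\qquad Q_x(\xi)=\prod_{j=1}^m(x\cdot\xi-t_j|\xi|).
$$
The nodes are symmetric about $0$, so $Q_x$ is a homogeneous polynomial of degree $m$ in $\xi\in\mathbb R^2$. With $D=(\partial_1,\partial_2)$ and $F_{x,\tau}(y)=F(x+\tau(y-x))$, define
$$
\mathcal RF(x)=\frac1{(m-1)!}\int_0^1\Big(\int Q_x(D)F_{x,\tau}\,d\mu\Big)\frac{d\tau}\tau . \tag{3.1}
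$$
We claim that $F-\mathcal RF\in\mathcal P_m$ for every real $F\in C_c^\infty(\mathbb R^2)$.

First let $F(y)=k(u\cdot y)$, with $k$ smooth and $|u|=1$, and put $s=u\cdot x$. Then
$$
Q_x(D)F_{x,\tau}(y)=\tau^m\prod_j(s-t_j)\;k^{(m)}(s+\tau(u\cdot y-s)).
$$
The distribution of $u\cdot y$ under $\mu$ is the B-spline with knots $t_j$. Hence the divided difference of a smooth function $q$ is
$$
q[t_1,\dots,t_m]=\frac1{(m-1)!}\int q^{(m-1)}(u\cdot y)\,d\mu(y).
$$
Applying this to $q(t)=k[s,t]=\int_0^1k'(s+\tau(t-s))\,d\tau$, we obtain
$$
\mathcal RF(x)=k[s,t_1,\dots,t_m]\prod_j(s-t_j).
$$
This is the Lagrange remainder of $k$, so $F-\mathcal RF$ is a polynomial of degree less than $m$ in $u\cdot x$. In particular this holds for $F(y)=e^{i\xi\cdot y}$. The claim follows by Fourier inversion, since for these functions $\mathcal RF(x)=O(|\xi|^m)$ at each fixed $x$.

(2) *An estimate on a chord.* The function
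$$
\beta(\sigma)=(1+\sigma)^{(1+\sigma)/2}(1-\sigma)^{(1-\sigma)/2},\qquad|\sigma|\le1,
$$
is even and increases on $[0,1]$. Let $0<\ell\le1$ and $k\in C[-\ell,\ell]$, and let $\psi\in C^{m+1}(\mathbb R)$ vanish outside $[-\ell,\ell]$. We show that
$$
\Big|\int k\,\psi^{(m)}ds\Big|\le\omega_m(k,[-\ell,\ell])\int_{-\ell}^{\ell}|\psi^{(m+1)}(s)|\Big(\frac{\beta(s/\ell)}2\Big)^mds. \tag{3.2}
$$
The argument uses an identity of Zhuk and Natanson from the univariate theory; see Gilewicz, Kryakin and Shevchuk (2002).

Let $G'=k$, $h=2\ell/m$ and $s_j=-\ell+jh$. Let $L$ be the polynomial of degree at most $m$ that interpolates $G$ at $s_0,\dots,s_m$. Integration by parts gives $\int k\psi^{(m)}=-\int(G-L)\psi^{(m+1)}$. From $G[s,t]=\int_0^1k(s+\tau(t-s))\,d\tau$ we get
$$
G(s)-L(s)=\frac{\prod_{j=0}^m(s-s_j)}{m!\,h^m}\int_0^1\Delta_{\tau h}^mk(s+\tau(s_0-s))\,d\tau .
$$
Write $s=-\ell+hv$ with $0\le v\le m$. By the reflection formula for the gamma function, the factor in front of the integral has modulus
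$$
\frac{h|\sin\pi v|}{\pi}\,\frac{\Gamma(v+1)\Gamma(m-v+1)}{m!}
\le\frac{h(m+1)}\pi\int_0^1t^v(1-t)^{m-v}dt .
$$
Here $h(m+1)/\pi<1$, and the maximum of the last integrand is $(\beta(s/\ell)/2)^m$. This proves (3.2).

(3) *Directional derivatives.* Put $\Omega(F)=\max_{|\alpha|\le14}\omega_m(\partial^\alpha F,B^2)$ and $D_u=u\cdot D$. We show that, for every unit vector $u$ and every smooth $F$,
$$
\Big|\int D_u^mF\,d\mu\Big|\le Cm^3(m/2)^m\,\Omega(F). \tag{3.3}
$$
The essential point is the inequality
$$
|\zeta|\,|S(\zeta)|\le\cosh|\operatorname{Im}\zeta|\qquad(\zeta\in\mathbb C^2), \tag{3.4}
$$
which is proved in the Appendix.

Fix a function $\chi\in C^5(\mathbb R^2)$ supported in $B^2$. Then $|\hat\chi(\zeta)|\le C_\chi e^{|\operatorname{Im}\zeta|}(1+|\zeta|)^{-5}$. Let $\psi$ be the convolution of $\mu$ with $m^2\chi(m\,\cdot)$. It is supported in $B^2$. By (3.4), $|\xi|^{m+1}\hat\psi(\xi)$ is integrable, so $\psi\in C^{m+1}$. For any $\lambda\in\mathbb R^2$, Fourier inversion gives
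$$
D_u^{m+1}\psi(y)=\frac{m^{m+3}}{(2\pi)^2}\int_{\mathbb R^2}(iu\cdot\zeta)^{m+1}S(\zeta)^{m-1}\hat\chi(\zeta)e^{im\zeta\cdot y}\,d\xi,\qquad\zeta=\xi+i\lambda .
$$
By (3.4), its modulus is at most $C_\chi m^{m+3}(e^{-\lambda\cdot y}\cosh|\lambda|)^m$. For $|y|<1$, choose $\lambda$ in the direction of $y$ with $\tanh|\lambda|=|y|$. This yields
$$
|D_u^{m+1}\psi(y)|\le C_\chi m^{m+3}\beta(|y|)^{-m}. \tag{3.5}
$$

Consider a chord of $B^2$ in direction $u$ with half-length $\ell$. Its point $y$ at signed distance $s$ from the midpoint satisfies $|y|^2=1-\ell^2+s^2\ge s^2/\ell^2$. Hence $\beta(s/\ell)\le\beta(|y|)$. We apply (3.2) on every such chord and use (3.5) to obtain
$$
\Big|\int\psi\,D_u^mF\,dy\Big|=\Big|\int F\,D_u^m\psi\,dy\Big|\le C_\chi m^3(m/2)^m\omega_m(F,B^2). \tag{3.6}
$$

It remains to remove $\chi$. Let $\eta$ be smooth, supported in $[-1/2,1/2]$ and equal to $1$ near $0$. The $C^5$ function $\eta(s)s_+^6/6!$ has seventh derivative equal to the Dirac mass at $0$ plus a smooth function. Taking tensor products, we find four fixed $C^5$ functions $\chi_\alpha$, $\alpha\in\{0,7\}^2$, supported in $B^2$, such that
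$$
\phi(0)=\sum_\alpha\int\chi_\alpha\,\partial^\alpha\phi
$$
for all smooth $\phi$. Apply this to $\phi(z)=\int D_u^mF(y+z/m)\,d\mu(y)$. Estimating each term by (3.6), with $\chi_\alpha$ and $\partial^\alpha F$ in place of $\chi$ and $F$, proves (3.3).

(4) *Conclusion.* Put $u_\theta=(\cos\theta,\sin\theta)$. We show in the Appendix that, for $x\in B^2$,
$$
Q_x(\xi)=\frac1{2\pi}\int_0^{2\pi}\rho_x(\theta)(u_\theta\cdot\xi)^md\theta\qquad\text{with }|\rho_x|\le(m+1)^2 . \tag{3.7}
$$
Since $(m/2)^m/(m-1)!=m\gamma_m$, formulas (3.1), (3.3) and (3.7) give
$$
|\mathcal RF(x)|\le Cm^6\gamma_m\int_0^1\Omega(F_{x,\tau})\frac{d\tau}\tau\qquad(x\in B^2).
$$

Let $\omega_m(f,B^2)\le1$, and take $E$ and $g$ from Lemma 2.1. The map $y\mapsto x+\tau(y-x)$ sends $B^2$ into itself, so $\Omega(g_{x,\tau})\le Cm^{28}$. Also, for $|\alpha|\le14$, the oscillation of $\partial^\alpha g_{x,\tau}$ on $B^2$ is at most $Cm^{30}\tau E$. Hence $\Omega(g_{x,\tau})\le C2^mm^{30}\tau E$.

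Use the first bound for $\tau\ge\tau_0$ and the second for $\tau<\tau_0$. Since $g-\mathcal Rg\in\mathcal P_m$ and $2^m\gamma_m\le e^m$, we get
$$
E/2-15\le\max_{B^2}|\mathcal Rg|\le Cm^{34}\gamma_m\log(1/\tau_0)+Cm^{36}e^m\tau_0E .
$$
Choose $\tau_0=cm^{-36}e^{-m}$ so that the last term is at most $E/4$. Then $\log(1/\tau_0)\le Cm$, and because $\gamma_m\ge1/2$ it follows that $E\le Cm^{35}\gamma_m$. $\square$

## 4. Whitney constants of arbitrary convex bodies

A convex body can be compared with an inscribed ellipsoid by extrapolating polynomials, as in Brudnyi and Kalton (2000, Lemma 2.3). This costs a factor exponential in $m$. We avoid the loss by using all inscribed ellipses at once. Inscribed ellipses were introduced into the study of polynomial inequalities by Sarantopoulos (1991).

Put $\langle z\rangle=(1+|z|^2)^{1/2}$. The extremal function $V$ of $K$ is the supremum of all plurisubharmonic functions $v$ on $\mathbb C^d$ such that $v\le0$ on $K$ and $v-\log\langle z\rangle$ is bounded above. For a convex body, $V$ is continuous, plurisubharmonic and nonnegative, and it vanishes on $K$. Under (2.1), monotonicity in $K$ gives $|V-\log\langle z\rangle|\le C$. We need two published results.

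**(A)** For every $z\in\mathbb C^d$ there is $(a,b)\in\mathcal E$ such that $z=a+b\varrho+\bar b/\varrho$, where $\varrho=e^{V(z)}$. This is due to Burns, Levenberg and Ma'u (2005); see also Burns, Levenberg, Ma'u and Révész (2010, Section 2) and Ma'u (2019, Theorem 13.1). We have rotated the parameter of the ellipse to make $\varrho$ positive. For $z\in K$ one takes $b=0$.

**(B)** Let $\varphi$ be plurisubharmonic on $\mathbb C^d$, with Levi form at least $\kappa(z)$ times the Euclidean form, where $\kappa$ is positive and continuous. Let $\alpha$ be a $\bar\partial$-closed $(0,1)$-form with $\int|\alpha|^2\kappa^{-1}e^{-\varphi}<\infty$. Then $\bar\partial u=\alpha$ has a solution with $\int|u|^2e^{-\varphi}\le\int|\alpha|^2\kappa^{-1}e^{-\varphi}$ [Hörmander (1965, Theorem 2.2.1′)].

**Theorem 4.1.** *For every convex body $K\subset\mathbb R^d$, every $f\in C(K)$ and every $m\ge2$,*
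$$
E_m(f,K)\le Cm^{4d+12}\,\delta_m(f,K).
$$

**Proof.** Assume (2.1) and $\delta_m(f,K)\le1$, and take $E$ and $g$ from Lemma 2.1. We construct an almost holomorphic function on $\mathbb C^d$ that is close to $g$ on $K$, and then correct it to a polynomial.

(1) *Continuity of $V$.* We first show that
$$
|V(z+h)-V(z)|\le C\sqrt s\qquad\text{if }|h|\le s\langle z\rangle,\ 0<s\le1/2 . \tag{4.1}
$$
Let $x\in K$, and fix a regular simplex inscribed in $B^d$. Some barycentric coordinate of $x$ is at least $1/(d+1)$. The other $d$ vertices $y_i$ therefore satisfy $|\det(y_i-x)|\ge c$.

The parallelepiped of points $x+\sum t_i(y_i-x)/d$, $t\in[0,1]^d$, lies in $K$. Its extremal function is $\max_iV_{[0,1]}(t_i)$, and $V_{[0,1]}(t)\le C\sqrt{|t|}$ on $\mathbb C$. Hence $V(x+h)\le C\sqrt{|h|}$ for $x\in K$ and $h\in\mathbb C^d$.

Now let $|h|\le s\langle z\rangle$, with any $s>0$. The affine map $L(y)=y+h(1+y\cdot\bar z)/\langle z\rangle^2$ sends $z$ to $z+h$ and moves points of $K$ by at most $Cs$. So $V\circ L-C\sqrt s$ competes in the definition of $V$, and $V(z+h)\le V(z)+C\sqrt s$. For $s\le1/2$ we have $|h|\le2s\langle z+h\rangle$, and exchanging the two points gives (4.1).

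(2) *A smooth choice of ellipses.* For $A=(a,b)$ and $R>1$ put
$$
Z(A,R)=a+bR+\bar b/R=a+(R+R^{-1})\operatorname{Re}b+i(R-R^{-1})\operatorname{Im}b .
$$
Multiplying $\operatorname{Re}b$ and $\operatorname{Im}b$ by numbers in $[0,1]$ preserves $\mathcal E$, because $K$ contains the filled ellipse. By (A), therefore,
$$
z\in Z(\mathcal E,R)\qquad\text{whenever }\log R>V(z). \tag{4.2}
$$
We construct smooth maps $R:\mathbb C^d\to(1,\infty)$ and $A:\mathbb C^d\to\mathcal E$ such that
$$
Z(A(z),R(z))=z,\qquad\log R\le V+C/m,\qquad|\nabla A|+|\nabla\log R|\le Cm^4/\langle z\rangle . \tag{4.3}
$$
For $0<s\le1/4$ we use a standard smooth partition of unity $(\eta_k)$ at scale $s$. This means that $\eta_k\ge0$ is supported in a ball $|z-z_k|\le s\langle z_k\rangle$, at most $C$ of these balls overlap, and $|\nabla\eta_k|\le C/(s\langle z\rangle)$.

First take $s=m^{-2}$ and define $\log R=\sum_k\eta_kV(z_k)+C_0/m$. If $C_0=C_0(d)$ is large enough, (4.1) gives
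$$
V\Big(\frac z{1-m^{-2}}\Big)+\frac1m\le\log R(z)\le V(z)+\frac Cm,\qquad|\nabla\log R|\le\frac{Cm}{\langle z\rangle}. \tag{4.4}
$$
For the gradient we used $\nabla\log R=\sum_k(V(z_k)-V(z))\nabla\eta_k$. In particular, $c\langle z\rangle\le R\le C\langle z\rangle$, $|\nabla R|\le Cm$ and $R-R^{-1}\ge R/m$.

Next take a second partition, at scale $s=c_0m^{-4}$. By (4.2) and (4.4), there are $A_k\in(1-m^{-2})\mathcal E$ with $Z(A_k,R(z_k))=z_k$. On the $k$th ball put
$$
h_k(z)=z-Z(A_k,R(z)),\qquad b_k=\frac{\operatorname{Re}h_k}{R+R^{-1}}+i\,\frac{\operatorname{Im}h_k}{R-R^{-1}} .
$$
Then $Z(A_k+(0,b_k),R)=z$. We have $|\nabla h_k|\le Cm$ and $|h_k|\le Cms\langle z\rangle$, and hence
$$
|b_k|\le Cm^2s,\qquad|\nabla b_k|\le Cm^2/\langle z\rangle .
$$
Choose $c_0=c_0(d)$ so that $|b_k|\le m^{-2}/2$. The convex set $\mathcal E$ contains all $(0,b)$ with $|b|\le1/2$, so $A_k+(0,b_k)\in\mathcal E$. Since $Z$ is real-linear in $A$, the map $A=\sum_k\eta_k\,(A_k+(0,b_k))$ satisfies (4.3).

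(3) *Truncated Fourier series.* Write $c_j(A)=c_j(g,A)$, and let $v_j(A)\in\mathbb C^d$ be the $j$th Fourier coefficient of $(\nabla g)\circ x_A$. Differentiating $g(x_A(\theta))$ with respect to $A$ and to $\theta$ gives
$$
dc_j=v_j\cdot da+v_{j-1}\cdot db+v_{j+1}\cdot d\bar b,\qquad jc_j=b\cdot v_{j-1}-\bar b\cdot v_{j+1}. \tag{4.5}
$$
Let $M=\max_{\mathcal E}|\nabla c_m|$. Since $v_{-j}=\bar v_j$, (4.5) shows that $|v_{\pm m}|$ and $|v_{\pm(m-1)}|$ are at most $CM$ on $\mathcal E$.

On $\mathcal E$ we have $|c_m|\le1$ by (2.2), and the second derivatives of $c_m$ are at most $Cm^4E$. For $A\in\mathcal E$ and $0<\tau\le1$, the ball of radius $\tau/3$ about $(1-\tau)A$ lies in $\mathcal E$. Taylor's formula bounds the gradient at its center, which is within $C\tau$ of $A$. Thus
$$
M\le C(\tau^{-1}+\tau m^4E)\qquad(0<\tau\le1). \tag{4.6}
$$

For the moment regard $A$ and $R$ as independent variables, and put
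$$
\Phi(A,R)=\sum_{|j|\le m-1}c_j(A)R^j,\qquad W_j=R^jv_j,\qquad W=\sum_{|j|\le m-2}W_j .
$$
By (4.5),
$$
d(c_jR^j)=W_j\cdot da+W_{j-1}\cdot d(bR)+W_{j+1}\cdot d(\bar b/R).
$$
We sum over $j$ and use $dZ=da+d(bR)+d(\bar b/R)$. Only boundary terms remain:
$$
d\Phi-W\cdot dZ=(W_{m-1}+W_{1-m})\cdot da+(W_{-m}+W_{1-m})\cdot d(bR)+(W_{m-1}+W_m)\cdot d(\bar b/R).
$$
Consequently, for $A\in\mathcal E$ and $R>1$,
$$
|d\Phi-W\cdot dZ|\le CMR^{m-1}(|dA|+|d\log R|). \tag{4.7}
$$

Define $H(z)=\Phi(A(z),R(z))$. The pullback of $W\cdot dZ$ is $W\cdot dz$, which has type $(1,0)$. Also $R^{m-1}\le Ce^{(m-1)V}$ by (4.3). Hence
$$
|\bar\partial H|\le CMm^4e^{(m-1)V}/\langle z\rangle,\qquad|H|\le CmE\,e^{(m-1)V}. \tag{4.8}
$$

Let $x\in K$, and join $A(x)$ to the constant ellipse $(x,0)$ by a segment in $\mathcal E$, keeping $R=R(x)$ fixed. Along this segment $Z=x$, and at its end $\Phi=g(x)$. Since $R(x)^{m-1}\le C$, (4.7) gives
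$$
|H(x)-g(x)|\le CM\qquad(x\in K). \tag{4.9}
$$

(4) *Correction to a polynomial.* Put $t=\log\langle z\rangle^2$ and
$$
\varphi=2(m-1)V+(d+1)(t+e^{-t/4}).
$$
Write $\mathcal L$ for the Levi form. Since $\mathcal Lt\ge0$,
$$
\mathcal L(t+e^{-t/4})\ge\tfrac1{16}e^{-t/4}(\mathcal Lt+|\partial t|^2)=\tfrac1{16}e^{-5t/4}\mathcal L(e^t),
$$
and $\mathcal L(e^t)$ is the Euclidean form. So (B) applies with $\kappa=\langle z\rangle^{-5/2}/16$. By (4.8), there is $u$ with $\bar\partial u=\bar\partial H$ and
$$
\int_{\mathbb C^d}|u|^2e^{-\varphi}\le CM^2m^8\int_{\mathbb C^d}\langle z\rangle^{-2d-3/2}\le CM^2m^8 .
$$

The function $p=H-u$ is entire. By the second bound in (4.8), $\int|p|^2e^{-\varphi}$ is finite, and therefore so is $\int|p|^2\langle z\rangle^{-2m-2d}$. Homogeneous polynomials of different degrees are orthogonal on spheres, and a nonzero one of degree $k$ has a finite integral only if $k<m$. Thus $p$ is a polynomial of degree less than $m$.

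Finally, let $x\in K$, and let $U$ be the ball in $\mathbb C^d$ with center $x$ and radius $r=m^{-2}$. On $U$ we have $V\le C/m$ and $\varphi\le C$. The Bochner–Martinelli formula, applied to $u$ times a cutoff function, gives
$$
|u(x)|\le Cr^{-d}\|u\|_{L^2(U)}+Cr\sup_U|\bar\partial u|\le CMm^{2d+4}.
$$
Together with (4.9) and (4.6), this yields
$$
E/2-15\le\max_K|g-\operatorname{Re}p|\le Cm^{2d+4}(\tau^{-1}+\tau m^4E).
$$
Choose $\tau=cm^{-2d-8}$ so that the term containing $E$ on the right is at most $E/4$. Then $E\le Cm^{4d+12}$, and the theorem follows by homogeneity. $\square$

We can now state the main result.

**Theorem 4.2.** *For every $d\ge2$ there is a constant $C(d)$ such that, for all $m\ge2$,*
$$
\frac{m^m}{2^mm!}\le w_m(B^d)\le w_m(d)\le C(d)\,m^{4d+47}\,\frac{m^m}{2^mm!}.
$$
*In particular,*
$$
\lim_{m\to\infty}w_m(d)^{1/m}=\lim_{m\to\infty}w_m(B^d)^{1/m}=\frac e2 .
$$

**Proof.** The function $\operatorname{Re}(x_1+ix_2)^m$ gives the lower bound on $B^d$, exactly as in Theorem 3.1. By (2.3) and Theorem 4.1, $w_m(K)\le Cm^{4d+12}w_m(B^2)$ for every $K$. The upper bound now follows from Theorem 3.1, and the limits from Stirling's formula. $\square$

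**Example 4.1.** Ellipsoids are not the only bodies with the largest rate. Let $K=B^2\times K'$ be a cylinder over any convex body $K'$. The function $f=\operatorname{Re}(x_1+ix_2)^m$ again satisfies $E_m(f,K)\ge1$ and $\omega_m(f,K)\le1/\gamma_m$. Hence $w_m(K)^{1/m}\to e/2$.

## 5. Concluding remarks and further results

Theorem 4.2 shows that the exponential rate of the Whitney constants jumps from $1$ to $e/2$ between dimensions one and two, and then stays constant. The lower bound used a circular section, so one may ask whether roundness causes the growth. Our last result shows that central symmetry is already enough.

**Theorem 5.1.** *If $K\subset\mathbb R^d$, $d\ge2$, is a centrally symmetric convex body, then*
$$
\liminf_{m\to\infty}w_m(K)^{1/m}\ge\frac{e\pi}8=1.067\ldots .
$$

**Proof.** Assume $K=-K$. Take a two-dimensional subspace $Y$ and identify it with $\mathbb R^2$ so that the ellipse of largest area in $K\cap Y$ is $B^2$. By John (1948), there are unit vectors $y_i$ and weights $\lambda_i>0$ such that
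$$
\sum\lambda_iy_iy_i^T=I,\qquad\sum\lambda_i=2,\qquad|y_i\cdot y|\le1\ \text{ on }K\cap Y .
$$
Extend each functional $y\mapsto y_i\cdot y$ to a linear functional $l_i$ on $\mathbb R^d$ with $|l_i|\le1$ on $K$. Then $Tx=\sum\lambda_il_i(x)y_i$ is a projection onto $Y$ that maps $K$ into the polygon $P=\sum\lambda_i[-y_i,y_i]$.

Let $\|\cdot\|$ be the norm with unit ball $P$. We have $1/\|u_\theta\|\le\sum\lambda_i|y_i\cdot u_\theta|$, and the right-hand side has mean $4/\pi$. Jensen's inequality gives
$$
J:=\frac1{2\pi}\int_0^{2\pi}\log\|u_\theta\|\,d\theta\ge\log\frac\pi4 . \tag{5.1}
$$

We use the classical representation of a planar norm by Cauchy variables. The polar of $P$ is a symmetric polygon, hence a sum of segments. So $\|y\|=\sum_k|v_k\cdot y|$ for finitely many vectors $v_k$. Let $X=\sum_k\xi_kv_k$, where the $\xi_k$ are independent standard Cauchy variables. Then $y\cdot X$ is distributed as $\|y\|\xi_1$. Consequently $\log|X|$ is integrable and $\mathbb E\log|y\cdot X|=\log\|y\|$. Averaging over $y=u_\theta$ gives $\mathbb E\log(|X|/2)=J$.

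Take independent copies $X_1,X_2,\dots$ of $X$, and put $F_m(y)=\prod_{j=1}^m(y\cdot X_j)$. On the unit circle, the $m$th Fourier coefficient of $F_m$ has modulus $\prod_{j=1}^m(|X_j|/2)$. This equals $e^{mJ+o(m)}$ almost surely.

For fixed $\varepsilon>0$, the function $y\mapsto\log(|y\cdot X|+\varepsilon|X|)$ has Lipschitz constant at most $1/\varepsilon$. The strong law of large numbers therefore holds for it uniformly on $\partial P$. As $\varepsilon\downarrow0$, its expectation decreases to $0$ on $\partial P$, uniformly by Dini's theorem. Hence $\max_P|F_m|\le e^{o(m)}$ almost surely.

Fix a sequence with both properties and let $f=F_m\circ T$. By (2.2), $E_m(f,K)\ge e^{mJ+o(m)}$. Since $\Delta_h^mf=m!\,f(h)$ and $h\in(2/m)K$, we also have $\omega_m(f,K)\le e^{o(m)}/\gamma_m$. Thus $\liminf w_m(K)^{1/m}\ge(e/2)e^J$, and (5.1) completes the proof. $\square$

For the cube $[-1,1]^d$ one may take a coordinate projection for $T$ and the square for $P$. Then $J=2G/\pi-\log2$, where $G$ is Catalan's constant. So every limit point of $w_m([-1,1]^d)^{1/m}$ lies between $1.217$ and $e/2=1.359\ldots$.

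Three questions are not settled here. The power of $m$ in Theorem 4.2 has not been optimized, and we do not know whether $w_m(d)/\gamma_m$ is bounded for fixed $d$. We have not found the exact rate for the cube. Finally, Theorem 5.1 does not apply to simplices, and it remains possible that Sendov's theorem holds on a triangle.

## Appendix: Proof of (3.4) and (3.7)

*Proof of (3.4).* Write $\zeta=\xi+i\lambda$, $\kappa=|\lambda|$ and $z=\sqrt{\zeta\cdot\zeta}=p+iq$. Comparing real parts of $z^2$ gives $p^2-q^2=|\xi|^2-\kappa^2$. Hence
$$
|\zeta|^2=|z|^2+2\eta,\qquad\eta=\kappa^2-q^2,
$$
and $\eta\ge0$ because $|z|\le|\zeta|$. Put $\sigma=\sinh q/q$, with $\sigma=1$ if $q=0$. We have
$$
\Big|\frac{\sin(z/2)}{z/2}\Big|^2\le\Big(\frac{\sinh(q/2)}{q/2}\Big)^2\le\sigma,\qquad|\cos(z/2)|^2=\frac{\cosh q+\cos p}2 .
$$
The first inequality follows from $\frac{\sin v}{v}=\frac12\int_{-1}^1e^{ivt}dt$, and the second from $\tanh y\le y$ for $y\ge0$.

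Since $S(\zeta)=\cos(z/2)\sin(z/2)/(z/2)$, it follows that $2|S(\zeta)|^2\le\sigma(\cosh q+\cos p)$. Using $|\sin z|^2=\cosh^2q-\cos^2p$, we obtain
$$
\begin{aligned}
|\zeta|^2|S(\zeta)|^2&\le\cosh^2q-\cos^2p+\eta\sigma(\cosh q+\cos p)\\
&=(\cosh q+\eta\sigma/2)^2-(\cos p-\eta\sigma/2)^2 .
\end{aligned}
$$
The function $t\mapsto\cosh\sqrt t$ is convex on $[0,\infty)$ and has derivative $\sigma/2$ at $t=q^2$. Therefore $\cosh q+\eta\sigma/2\le\cosh\kappa$, which proves (3.4). $\square$

*Proof of (3.7).* After a rotation, $x=(r,0)$ with $0\le r\le1$. With $z=e^{i\phi}$,
$$
Q_x(u_\phi)=\prod_{j=1}^m\Big(r\,\frac{z+z^{-1}}2-t_j\Big)=\sum_{k=0}^mq_kz^{m-2k}.
$$
We estimate this Laurent polynomial on a circle $|z|=\varrho$. Put $N=(\varrho+\varrho^{-1})/2\ge1$.

The nodes $\pm t$ contribute the factor $r^2(z+z^{-1})^2/4-t^2$, which is an affine function of $(r^2,t^2)\in[0,1]^2$. Its values at the four vertices are
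$$
0,\qquad-1,\qquad(z+z^{-1})^2/4,\qquad(z-z^{-1})^2/4 .
$$
So its modulus is at most $N^2$. The node $0$, which occurs for odd $m$, contributes at most $N$. Cauchy's estimate, optimized over $\varrho$, now gives
$$
2^m|q_k|\le\inf_{\varrho>0}\varrho^{2k}(1+\varrho^{-2})^m=\frac{m^m}{k^k(m-k)^{m-k}}\le(m+1)\binom mk,
$$
with $0^0=1$. The last inequality holds because $k$ is a mode of the binomial distribution with parameters $m$ and $k/m$. Define
$$
\rho_x(\theta)=\sum_{k=0}^m2^mq_k\binom mk^{-1}e^{i(m-2k)\theta}.
$$
Then $|\rho_x|\le(m+1)^2$. The expansion $\cos^m(\phi-\theta)=2^{-m}\sum_k\binom mke^{i(m-2k)(\phi-\theta)}$ shows that the identity in (3.7) holds for $\xi=u_\phi$. By homogeneity it holds for all $\xi$. $\square$
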